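\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Droplets on flat and hyperbolic surfaces]{Topology of droplets with point charges\\ on flat and hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the droplet of a Coulomb gas with $n$ point charges on a closed surface of constant curvature and genus $g\ge1$ has at most $2n+4g-4$ connected components. On every such surface, this bound is attained for all large $n$, and in every genus there is a surface on which it is attained for all $n$. This extends the sharp connectivity bound of Lee and Makarov to positive genus. For one charge on a flat torus, we show that the droplet can disconnect exactly when the Green function has five critical points.
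\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented surface of genus $g\ge1$ with a metric of constant curvature $\kappa\in\{0,-1\}$. Write $dA$ for the area measure, $|M|$ for the total area and $\Delta$ for the Laplace--Beltrami operator. The symmetric Green function $G$ satisfies $-\Delta G(\cdot,y)=\delta_y-1/|M|$. Fix distinct points $a_1,\dots,a_n\in M$ and charges $c_1,\dots,c_n>0$ with $m:=|M|-\sum_jc_j>0$. The associated Coulomb gas of $N$ particles has density proportional to
\[
\exp\Big(-\beta\sum_{k<l}G(x_k,x_l)-\beta N\sum_{k=1}^N\sum_{j=1}^n\frac{c_j}{m}\,G(x_k,a_j)\Big),\qquad\beta>0.
\]
The ratios $c_j/m$ can take any positive values, so the condition $m>0$ is only a normalisation.

For large $N$, the particles follow the \emph{equilibrium measure} $\nu$. This is the minimiser of
\[
\iint G(x,y)\,d\nu(x)\,d\nu(y)+2\sum_{j=1}^nc_j\int G(x,a_j)\,d\nu(x)
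\]
among positive measures of mass $m$. We call $S=\operatorname{supp}\nu$ the \emph{droplet}. Its complement $\Omega=M\setminus S$ is the region filled in a Hele-Shaw flow by injecting an amount $c_j$ of fluid at each $a_j$; see \cite{GR18}.

Small charges open round holes in the droplet. As the charges grow, the holes meet one another and wrap around the handles of $M$, and they may cut the droplet into pieces. We are interested in the largest possible number of pieces,
\[
\NN(M,n):=\sup_{a_j,\,c_j}\#\{\text{connected components of }S\}.
\]
In genus zero, the answer follows from the theorem of Lee and Makarov \cite{LM16} on quadrature domains. There the boundary is an algebraic curve, and the Schwarz reflection has finite degree. In positive genus the reflection is defined only on the universal cover, and we know of no earlier bound for $\NN(M,n)$. Here we find the sharp bound. Table~\ref{Table} lists the results.

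\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Surface and charges & $\NN(M,n)$ & Reference\\
\midrule
every $M$, every $n$ & $\le 2n+4g-4$ & Theorem~\ref{Thm_upper}\\
one $M$ in each genus, every $n$ & $=2n+4g-4$ & Theorem~\ref{Thm_sharp} (a)\\
every $M$, all large $n$ & $=2n+4g-4$ & Theorem~\ref{Thm_sharp} (b)\\
flat torus, $n=1$ & $1$ or $2$ & Theorem~\ref{Thm_torus}\\
\bottomrule
\end{tabular}
\medskip
\caption{The maximal number of components.}\label{Table}
\end{table}

\section{Main results}

\subsection{The upper bound}

We will see in Lemma~\ref{Lem_boundary} that $\partial S$ is real-analytic apart from finitely many cusps and tangential double points. Let $n_{\rm c}$ and $n_{\rm d}$ be their numbers. A \emph{tile} is a connected component $T$ of the interior of $S$. The tiles have corners of angle zero, one at each cusp and two at each double point. We write $s(T)$ for the number of corners of $T$ and $\chi(T)$ for its Euler characteristic. Thus $\sum_Ts(T)=n_{\rm c}+2n_{\rm d}$.

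\begin{thm}[\textbf{Upper bound}]\label{Thm_upper}
For every choice of $n\ge1$ charges on $M$,
\begin{equation}\label{main ineq}
\sum_T\max\{1,\ s(T)-2\chi(T)\}\le 2n+4g-4.
\end{equation}
In particular, $S$ has at most $2n+4g-4$ connected components.
\end{thm}

\begin{rem}[Singular points]
Since $\chi(T)\le1$, we have $s(T)\le3\max\{1,s(T)-2\chi(T)\}$. Hence \eqref{main ineq} also gives $n_{\rm c}+2n_{\rm d}\le6n+12g-12$. The circle packings in Subsection~\ref{Sub_special} give equality.
\end{rem}

\subsection{Sharpness}

\begin{thm}[\textbf{Sharpness}]\label{Thm_sharp}\leavevmode
\begin{itemize}
\item[(a)] For every $g\ge1$ there is a surface $M$ of genus $g$ such that $\NN(M,n)=2n+4g-4$ for all $n\ge1$.
\item[(b)] For every $M$ there is $n_0(M)$ such that $\NN(M,n)=2n+4g-4$ for all $n\ge n_0(M)$.
\end{itemize}
\end{thm}

We do not estimate $n_0(M)$. The next result shows that it cannot always be taken to be $1$. Recall that the Green function of a flat torus has either three or five critical points, and that both cases occur \cite{LW10}.

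\begin{thm}[\textbf{One charge on a torus}]\label{Thm_torus}
Let $M$ be a flat torus. Then $\NN(M,1)=2$ if $G(\cdot,0)$ has five critical points, and $\NN(M,1)=1$ if it has three.
\end{thm}

\subsection{Related work and discussions}

\begin{rem}[Genus zero]
A bounded planar quadrature domain with $n\ge3$ simple nodes has connectivity at most $2n-4$ \cite{LM16}, and this is sharp \cite{Gu88,LM14}. Point charges on the round sphere reduce to this setting by stereographic projection \cite{CC03,LD21}. Lee and Makarov use quasiconformal surgery and Fatou's theorem. Rashmita and Mukherjee \cite{RM25} instead count the critical orbits of the Schwarz reflection that land in each tile, which also bounds the number of singular points. Our proof of Theorem~\ref{Thm_upper} follows their strategy and uses the Schottky double as in \cite{Gu83}. The additional work is to count critical points and to prove a covering property for a map that no longer has finite degree.
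\end{rem}

\begin{rem}[Curved and periodic backgrounds]
For the hyperbolic density, the Euler--Lagrange equation can still be solved for $\bar z$. This is done in \cite[Section~4]{BCM26} for one charge in the disc, and we use the same elimination in \eqref{def F}. On flat tori, Bergweiler and Eremenko \cite{BE16} iterate an anti-meromorphic map that commutes with the lattice, and so recover the bound of Lin and Wang \cite{LW10} on the critical points of $G$.
\end{rem}

\begin{rem}[Circle packings]
Theorem~\ref{Thm_sharp} (a) comes from circle packings with triangular interstices. Surfaces that carry such a packing are dense in moduli space \cite{Br86}, but by rigidity there are only countably many of them. Packings alone therefore cannot give part (b). We combine the continued fraction procedure of Brooks \cite{Br85} with two-charge domains, which absorb the failure of a packing to close up.
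\end{rem}

\subsection{Outline of the proof}

We use the following standard description of $\nu$; see \cite{GR18}. One has $\nu=\one_S\,dA$, and there is a function $u$, of class $C^1$ away from the charges, such that
\begin{equation}\label{EL}
u\ge0,\qquad \Delta u=\one_\Omega-\sum_{j=1}^nc_j\delta_{a_j},\qquad u=0\ \text{ on }M\setminus\Omega.
\end{equation}
In particular, $\nabla u=0$ on $S$. These are the Euler--Lagrange conditions: if an open set $\Omega$ and a function $u$ satisfy \eqref{EL}, then $\one_{M\setminus\Omega}\,dA$ is the equilibrium measure.

In Section~\ref{Sec_reflection} we build a Schwarz reflection from $u$ and count its critical points by means of a quadratic differential. In Section~\ref{Sec_upper} we show that a tile which receives too few critical orbits contradicts Liouville's theorem. Sections~\ref{Sec_sharp} and \ref{Sec_torus} contain the proofs of Theorems~\ref{Thm_sharp} and \ref{Thm_torus}.

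\section{Schwarz reflection on the universal cover}\label{Sec_reflection}

Write $M=U/\Gamma$, where $U=\C$ if $\kappa=0$ and $U$ is the unit disc if $\kappa=-1$. The metric is $4|dz|^2/(1+\kappa|z|^2)^2$, so that $\Delta=(1+\kappa|z|^2)^2\partial\bar\partial$. Let $\wt\Omega\subset U$ be the preimage of $\Omega$, and regard $u$ as a function on $U$. Closures and boundaries of $\wt\Omega$ are taken in $U$. Define
\begin{equation}\label{def F}
\Phi(z):=\frac{\bar z}{1+\kappa|z|^2}-\partial u(z),\qquad F:=\frac{\Phi}{1-\kappa z\Phi},\qquad\sigma:=\overline F.
\end{equation}

\begin{lem}\label{Lem_reflection}
The map $\sigma$ is anti-meromorphic in $\wt\Omega$, extends continuously by the identity to $\partial\wt\Omega$, and commutes with $\Gamma$. The expression
\begin{equation}\label{def q}
q:=\frac{F'\,dz^2}{(1+\kappa zF)^2}=(\Phi'+\kappa\Phi^2)\,dz^2
\end{equation}
defines a meromorphic quadratic differential on $\Omega$. It has a double pole at each $a_j$ and no other poles.
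\end{lem}

\begin{proof}
By \eqref{EL}, $\Phi$ is meromorphic in $\wt\Omega$. Its only poles are simple poles over the $a_j$, with residues $r_j=c_j/4\pi$. On $\partial\wt\Omega$ we have $\partial u=0$. There $1-\kappa z\Phi=(1+\kappa|z|^2)^{-1}\ne0$ and $F=\bar z$.

Let $\gamma_z(w)=(z+w)/(1-\kappa\bar zw)$. A direct computation from \eqref{def F} gives
\[
\sigma(z)=\gamma_z\big(-(1+\kappa|z|^2)\bar\partial u(z)\big)=\gamma_z\big(-\bar\partial(u\circ\gamma_z)(0)\big).
\]
The last expression does not change if $\gamma_z$ is precomposed with a rotation about $0$. So $\gamma_z$ may be replaced by any orientation-preserving isometry taking $0$ to $z$. Since $u$ is $\Gamma$-invariant, $\sigma$ commutes with $\Gamma$.

The form $dz\,dw/(1+\kappa zw)^2$ is invariant under $(z,w)\mapsto(\gamma(z),\overline{\gamma(\bar w)})$ for $\gamma\in\Gamma$. Hence $q$ descends to $\Omega$. The second formula in \eqref{def q} follows by differentiation. Its leading coefficient at a charge is $-r_j+\kappa r_j^2<0$.
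\end{proof}

\begin{lem}\label{Lem_boundary}
Every $p\in\partial S$ is of one of the following types.
\begin{itemize}
\item Regular point: near $p$, $\partial S$ is an analytic arc with $\Omega$ on one side.
\item Cusp: near $p$, $\Omega$ is the conformal image of a half-disc under a map $\varphi$ that is holomorphic at the centre $0$, with $\varphi(0)=p$, $\varphi'(0)=0$ and $\varphi''(0)\ne0$.
\item Double point: near $p$, $\Omega$ consists of two regions bounded by analytic arcs that are tangent at $p$ and otherwise disjoint.
\end{itemize}
\end{lem}

\begin{proof}
Sakai's regularity theorem \cite{Sa91} applies at a non-isolated boundary point of a planar open set, provided that near this point there is a holomorphic function in the set with continuous boundary values $\bar z$. It gives the three cases above and a fourth, in which the complement is locally contained in an analytic arc. Here $F$ is such a function. Isolated points and the fourth case cannot occur, because $S$ has positive area in every neighbourhood of $p$.
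\end{proof}

By compactness there are finitely many singular points and tiles, and $S$ is the closure of its interior.

\begin{lem}\label{Lem_count}
Let $Z$ be the number of zeros of $q$ in $\Omega$, counted with multiplicity. Then
\begin{equation}\label{count}
Z+\sum_T\big(s(T)-2\chi(T)\big)=2n+4g-4.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{Lem_boundary}, $\Omega$ is the interior of a compact bordered Riemann surface, possibly disconnected. Let $z=\varphi(t)$ be a chart at the border, and put $\varphi^*(t)=\overline{\varphi(\bar t)}$. Then $F\circ\varphi=\varphi^*$, so
\[
q=\frac{\varphi'\,(\varphi^*)'}{(1+\kappa\varphi\varphi^*)^2}\,dt^2.
\]
Thus $q$ is positive along the border, except for a double zero at each cusp. It therefore extends to the Schottky double, whose Euler characteristic is $2\chi(\Omega)$. Computing the degree of its divisor gives $2Z+2n_{\rm c}-4n=-4\chi(\Omega)$. The graph $\partial S$ has Euler characteristic $-n_{\rm d}$, so
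\[
2-2g=\chi(\Omega)+\sum_T\chi(T)-n_{\rm d}.
\]
Eliminating $\chi(\Omega)$ yields \eqref{count}.
\end{proof}

We will also need a comparison principle.

\begin{lem}\label{Lem_comparison}
Let $w\ge0$ be of class $C^1$ apart from finitely many logarithmic poles, and suppose that $\Delta w\le1-\sum_jc_j'\delta_{a_j}$ with $c_j'\ge c_j$. Then $w\ge u$. If $c_j'>c_j$ for all $j$, then every zero of $w$ lies in the interior of $S$.
\end{lem}

\begin{proof}
The function $w-u$ is superharmonic in $\Omega$ and non-negative on $S$. This gives the first claim. Each component of $\Omega$ contains a charge, since otherwise $u$ would be strictly subharmonic, and hence negative, in it. So if all $c_j'>c_j$, then $w-u>0$ in $\Omega$. If $w(p)=0$ at some $p\in\partial\Omega$, then $w-u$ and its gradient vanish at $p$. This contradicts Hopf's lemma, because $\Omega$ has an interior tangent disc at $p$ by Lemma~\ref{Lem_boundary}.
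\end{proof}

\section{Proof of Theorem~\ref{Thm_upper}}\label{Sec_upper}

\subsection{The basin of a tile}

Fix a tile $T$ and a component $\wt T$ of its preimage in $U$. Let $L$ be the set of regular boundary points of $\wt T$, and put $T^+=\wt T\cup L$. Define
\[
\WW:=\{z:\ z,\sigma(z),\dots,\sigma^{k-1}(z)\in\wt\Omega\ \text{ and }\ \sigma^k(z)\in T^+\text{ for some }k\ge1\},
\]
and let $\BB:=T^+\cup\WW$. Near a point of $L$, the map $\sigma$ is the reflection in an analytic arc, so it sends the side of $\wt\Omega$ into $\wt T$. It follows that $\WW$ and $\BB$ are open and that $\WW\cup L$ is a bordered surface.

Let $Z_T$ be the number of zeros of $q$, with multiplicity, that have a lift in $\WW$. Since $\sigma$ commutes with $\Gamma$, no zero is counted for two different tiles. Thus
\begin{equation}\label{sum ZT}
\sum_TZ_T\le Z.
\end{equation}
In $\WW$, both $z$ and $F(z)$ lie in $U$. By \eqref{def q}, the zeros of $q$ in $\WW$ are therefore the critical points of $\sigma$, with the same multiplicities. If $T$ is simply connected, then $\wt T$ has trivial stabiliser and $\WW$ projects injectively to $M$. In that case $\sigma$ has exactly $Z_T$ critical points in $\WW$.

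Let $Y=\WW_1\cup L\cup\WW_2$ be the double of $\WW\cup L$ along $L$, where the second copy $\WW_2$ has the opposite complex structure. Let $\iota$ be the anti-holomorphic involution that exchanges the copies. Define a holomorphic map
\[
\pi:Y\to\BB,\qquad\pi=\mathrm{id}\ \text{ on }\WW_1\cup L,\qquad\pi=\sigma\ \text{ on }\WW_2.
\]
Its critical points lie in $\WW_2$ and are those of $\sigma$.

\begin{lem}\label{Lem_cover}
Let $D$ be a disc with $\overline D\subset\BB$. Then $\pi$ maps every component of $\pi^{-1}(D)$ properly onto $D$.
\end{lem}

\begin{proof}
We must show that such a component $X$ is relatively compact in $Y$. We first show that it is relatively compact when viewed in $U$.

If not, there are $z_k\in X\cap\WW_2$ that leave every compact subset of $U$. Since $M$ is compact, after passing to a subsequence we find distinct $\gamma_k\in\Gamma$ such that $\gamma_k(z_k)$ tends to a point $z_*$ in the closure of $\wt\Omega$. We may also assume that $\gamma_k$ tends locally uniformly to a constant $\omega\in\widehat\C\setminus U$. As $\sigma(z_k)\in D$, we obtain
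\[
\sigma(z_*)=\lim_{k\to\infty}\gamma_k(\sigma(z_k))=\omega.
\]
In particular $\sigma(z_*)\ne z_*$, so $z_*\in\wt\Omega$. Choose a closed disc $K\subset\wt\Omega$ centred at $z_*$ with $\omega\notin\sigma(\partial K)$. For large $k$, the set $\gamma_k(D)$ misses $\sigma(\partial K)$. Then $X$ misses the boundary of the second copy of $\gamma_k^{-1}(K)$, but contains its interior point $z_k$. Hence $X\subset\gamma_k^{-1}(K)$, a contradiction.

Now consider a sequence in $X$ that stays in one copy and converges in $U$ to $z$. In the first copy we have $z\in\overline D$, and in the second we have $\sigma(z)\in\overline D$. Since $\sigma$ fixes $\partial\wt\Omega$ pointwise, in both cases $z\in\WW\cup L$. So the sequence converges in $Y$.
\end{proof}

Thus $\pi$ is a branched covering. If it has finitely many critical values, then it is a covering over their complement.

\subsection{Critical orbits of a tile}

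\begin{prop}\label{Prop_tile}
Every tile satisfies $Z_T+s(T)-2\chi(T)\ge1$.
\end{prop}

\begin{proof}
Suppose not, and write $s=s(T)$. Then either $T$ is an annulus with $s=Z_T=0$, or $T$ is simply connected with $Z_T\le2-s$. In both cases the stabiliser of $\wt T$ is trivial or cyclic. So $T$ has another lift, which is an open set disjoint from $\BB$. By Liouville's theorem, it suffices to construct a non-constant holomorphic map $\C\to\BB$.

\smallskip
\emph{Case 1: $T$ is an annulus, or $s=2$.} Here $Z_T=0$, so $\pi$ is unbranched. There is a conformal universal covering
\[
f:\{|\im\zeta|\le1\}\to T^+.
\]
Let $h_\pm$ be the lift of $f$ to $Y$ that maps the line $\im\zeta=\pm1$ into $L$. Suppose that $f$ has been continued to $|\im\zeta|\le k$ with values in $\BB$. Then $h_+$ and $h_-$ continue to this strip by lifting. By the reflection principle, the formulas $h_\pm(\zeta)=\iota(h_\pm(\bar\zeta\pm2i))$ continue $h_+$ up to height $k+2$ and $h_-$ down to height $-k-2$. Applying $\pi$ continues $f$ to $|\im\zeta|\le k+2$. By induction, $f$ continues to $\C$.

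\smallskip
\emph{Case 2: $T$ is simply connected and $s\le1$.} Now $T^+$ is conformally a closed disc or a closed half-plane, and $L$ is connected. Let $\cA\subset\WW_2$ be the component of $\pi^{-1}(\wt T)$ adjacent to $L$. Let $b\le2-s$ be the number of critical points in $\cA$.

The monodromy of $\pi:\cA\to\wt T$ is transitive. It is generated by at most two permutations, each of which moves finitely many sheets. Hence the degree $d$ of this map is finite, and the Riemann--Hurwitz formula gives $\chi(\cA)=d-b$.

If $d=1$, then $\cA\cup L$ is a closed disc or half-plane. Its double in $Y$ is a copy of $\widehat\C$ or $\C$, and $\pi$ gives the required map.

Let $d\ge2$. If $s=1$, then $\chi(\cA)\le1$. If $s=0$, then $\pi$ has degree one on the end of $\cA$ along $L$, so $\cA$ has a second end and $\chi(\cA)\le0$. In both cases $d\le b+s\le2$, so $d=2$ and $b=2-s$. Therefore all critical points of $\pi$ lie in $\cA$, and all critical values lie in $\wt T$.

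The closure $\cA^+$ of $\cA$ in $Y$ is thus a double cover of $T^+$ branched at $2-s$ interior points. It is a closed annulus if $s=0$ and a closed strip if $s=1$. Its deck involution has an interior fixed point and exchanges $L$ with the other boundary component. Choose a conformal universal covering
\[
h:\{0\le\im\zeta\le1\}\to\cA^+,\qquad h(\R)=L.
\]
After a real translation, the involution lifts to $\zeta\mapsto i-\zeta$. Hence
\begin{equation}\label{symmetry}
\pi(h(\zeta))=\pi(h(i-\zeta)).
\end{equation}

Suppose that $h$ has been continued to $0\le\im\zeta\le k$ and maps $0<\im\zeta\le k$ into $\WW_2$. This holds for $k=1$. The formula $h(\bar\zeta)=\iota(h(\zeta))$ continues $h$ to $-k\le\im\zeta<0$ with values in $\WW_1$. Consider the right-hand side of \eqref{symmetry} on the strip $1\le\im\zeta\le k+1$. It takes values in $L$ on the line $\im\zeta=1$ and in $\WW$ above this line. It therefore omits the critical values, and so has a lift to $Y$ that agrees with $h$ on $\im\zeta=1$. This lift continues $h$ holomorphically. It starts in $\WW_2$ and cannot meet $L$, since $\pi(L)=L$ is disjoint from $\WW$. So it stays in $\WW_2$.

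By induction, $h$ continues to $\C$, and $\pi\circ h$ is the required map.
\end{proof}

By Proposition~\ref{Prop_tile}, we have
\[
\max\{1,\ s(T)-2\chi(T)\}\le Z_T+s(T)-2\chi(T).
\]
Summing over $T$ and using \eqref{sum ZT} and \eqref{count} gives \eqref{main ineq}. Every component of $S$ contains a tile, so Theorem~\ref{Thm_upper} follows. \qed

\section{Proof of Theorem~\ref{Thm_sharp}}\label{Sec_sharp}

A \emph{block} is the complement of the droplet of some system of charges. An embedded open geodesic disc is a block with one charge, which sits at its centre and equals its area. Indeed, the radial function that solves the equation in \eqref{EL} and vanishes outside the disc is decreasing in the radius, and hence non-negative.

\begin{lem}\label{Lem_blocks}
Suppose that disjoint blocks carry $n$ charges in total, and that the complement of their closures has at least $N\ge1$ components. Then $\NN(M,n)\ge N$.
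\end{lem}

\begin{proof}
The sum of the functions $u$ of the blocks satisfies \eqref{EL} for their union. So these components are the tiles of a droplet $S$. Now increase every charge, by a total amount smaller than the area of each tile. By Lemma~\ref{Lem_comparison}, the new droplet $S'$ lies in the union of the tiles. The area of $S\setminus S'$ equals the total increase, so $S'$ meets every tile.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_sharp} (a): packable surfaces}\label{Sub_special}

Cut the standard $4g$-gon by diagonals. This triangulates the surface of genus $g$ with one vertex and $4g-2$ triangles. Realise each triangle as an equilateral triangle with angles $2\pi/(12g-6)$, which is Euclidean if $g=1$ and hyperbolic otherwise. The total angle at the vertex is $2\pi$, so we obtain a smooth surface of constant curvature. For $g\ge2$, it is one of the extremal surfaces of Bavard \cite{Ba96}.

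The open disc about the vertex whose radius is half the side length is embedded. It leaves one triangular interstice in each triangle. A triangular interstice contains a disc tangent to its three sides, and inserting this disc increases the number of interstices by two. Thus $n$ discs can leave $2n+4g-4$ interstices, for every $n\ge1$. Lemma~\ref{Lem_blocks} and Theorem~\ref{Thm_upper} complete the proof. \qed

\subsection{Quadrilateral interstices}

From now on, a \emph{polygon} is an interstice enclosed by a cyclic chain of closed discs, called its sides. Consecutive sides are externally tangent, and all other pairs of sides are disjoint. Our polygons and their sides will lie in embedded balls of $M$, so we may view them in $U$, where geodesic discs are Euclidean discs.

A \emph{filling} of a quadrilateral $Q$ is a family of disjoint blocks in $Q$, with $k$ charges in total, whose closures cut $Q$ into at least $2k+2$ components. Our aim is the following statement.

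\begin{prop}\label{Prop_fill}
Every quadrilateral has a filling in which at least one component is a triangle bounded by three circles.
\end{prop}

Let $A,C,B,D$ be the sides of $Q$ in cyclic order. Apply a M\"obius map after which $A$ and $B$ are the complementary components of a round annulus centred at $0$. Then $C$ and $D$ are congruent discs. Each is seen from $0$ under an angle $2\alpha$, and $Q$ spans an angle $2\phi$ between their centres. We have
\[
0<\alpha<\phi<\pi-\alpha.
\]
If $\phi=2\alpha$, one disc touches all four sides and is a filling. If $\phi>2\alpha$, the disc in $Q$ tangent to $A,C,B$ cuts off two triangles and leaves a quadrilateral with parameters $(\alpha,\phi-\alpha)$. We call this an \emph{insertion}. A filling of the remaining quadrilateral then gives a filling of $Q$.

Let $(\hat\alpha,\hat\phi)$ be the parameters of $Q$ with the pairs $A,B$ and $C,D$ exchanged. The next lemma is proved in Appendix~\ref{App}.

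\begin{lem}\label{Lem_flip}
We have
\begin{equation}\label{flip}
\cos\hat\alpha=\frac{\sin\alpha}{\sin\phi},\qquad\sin\hat\phi=\frac{\sin\hat\alpha}{\cos\alpha},\qquad\cos\hat\phi=-\tan\alpha\cot\phi.
\end{equation}
Moreover, $\phi<2\alpha$ if and only if $\hat\phi>2\hat\alpha$.
\end{lem}

If $\phi=3\alpha$, two tangent discs fill $Q$. We now show that a block with two charges can replace them when there is slightly less room.

\begin{lem}\label{Lem_two}
Let the sides of a quadrilateral $Q_t$ depend continuously on $t$, and suppose that $\phi=3\alpha$ at $t=t_0$. Then $Q_t$ has a filling for all $t$ sufficiently close to $t_0$ at which $\phi<3\alpha$.
\end{lem}

\begin{proof}
Describe a pair of open geodesic discs $E_1,E_2$ by the vector $e\in\R^6$ of their centres and radii. Let $e_t$ be the pair in $Q_t$ with $E_1$ tangent to $A,B,C$ and $E_2$ tangent to $A,B,D$. At $t_0$, these discs touch each other, and they touch the sides at six points $p_1,\dots,p_6$. Fix small disjoint closed discs $V_k$ centred at the $p_k$.

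Let $\delta(e)$ be the sum of the radii minus the distance between the centres. For the values of $t$ in question, $\delta(e_t)$ is positive, and it tends to $0$ as $t\to t_0$. Let $\Omega_e$ be the block whose charges sit at the two centres and equal the two areas. Let $u,u_1,u_2$ be the solutions of \eqref{EL} for $\Omega_e,E_1,E_2$. All implied constants below are uniform for $e$ near $e_{t_0}$ with $\delta=\delta(e)>0$.

\smallskip
\emph{Step 1: the shape of $\Omega_e$.} Lemma~\ref{Lem_comparison} gives $u\ge u_i$, so $E:=E_1\cup E_2\subset\Omega_e$. The function $v=u-u_1-u_2$ vanishes outside $\Omega_e$ and satisfies
\[
\Delta v=\one_{\Omega_e\setminus E}-\one_{E_1\cap E_2}.
\]
The two sets on the right have the same area, which is $O(\delta^{3/2})$. Green's representation formula therefore gives
\[
v=O\big(\delta^{3/2}\log(1/\delta)\big)=O(\delta^{7/5}).
\]
Note that $u=v$ outside $E$.

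We use the usual non-degeneracy estimate; see \cite{Ca98}. Suppose that $u(x)>0$ and that a small ball $B(x,r)$ contains no charge. Then $\sup u\ge cr^2$ on the component of $\{u>0\}\cap B(x,r)$ that contains $x$. This follows from the maximum principle for $u-c\operatorname{dist}(x,\cdot)^2$, with $c>0$ small. Consequently, for some $\rho=O(\delta^{7/10})$,
\begin{equation}\label{short path}
\text{each }x\in\{u>0\}\text{ is joined to }E\text{ by a path in }\{u>0\}\cap B(x,\rho).
\end{equation}

Now let $p_k$ be a point of tangency of $E_i$. In a fixed neighbourhood of $V_k$, the function $v$ is subharmonic. It vanishes there outside the disc $E_i'$ obtained by increasing the radius of $E_i$ by $\rho$. Comparison with harmonic measure gives $v\le O(\delta^{7/5})\operatorname{dist}(\cdot,\partial E_i')$ near $V_k$. Hence $u=O(\delta^{21/10})$ near $V_k$ and outside $E_i$. Applying non-degeneracy again, we obtain
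\begin{equation}\label{close}
\operatorname{dist}(x,E_i)=O(\delta^{21/20}),\qquad x\in\overline{\Omega_e}\cap V_k.
\end{equation}

\smallskip
\emph{Step 2: six contacts.} For each $k$, consider the signed distance to the side of $Q_t$ that corresponds to $p_k$, taken negative inside that side. Let $d_{t,k}(e)$ and $d^*_{t,k}(e)$ be its minima over $\overline E\cap V_k$ and over $\overline{\Omega_e}\cap V_k$, respectively. Both minima are attained in the interior of $V_k$.

The map $d_t=(d_{t,k})_{k=1}^6$ is smooth and vanishes at $e_t$. Its derivative consists of two $3\times3$ blocks with rows $-(\cos\theta_k,\sin\theta_k,1)$, where the $\theta_k$ are the directions from a centre to its three points of tangency. These directions are distinct, so the derivative is invertible, uniformly for $t$ near $t_0$.

The map $d_t^*$ is continuous. Indeed, $u$ depends continuously on $e$, by compactness and uniqueness. By non-degeneracy, so does $\overline{\Omega_e}=\overline{\{u>0\}}$ in the Hausdorff metric.

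Fix $\eta>0$ so small that $\delta(e_t)/2\le\delta(e)\le2\delta(e_t)$ on the ball $|e-e_t|\le\eta\delta(e_t)$. On the boundary of this ball, $|d_t|\ge c\,\delta(e_t)$. By \eqref{close}, $|d_t^*-d_t|=O(\delta(e_t)^{21/20})$. So for $t$ close to $t_0$, the map $d_t^*$ has degree $\pm1$ on the ball and has a zero $e$ there.

For this $e$, the block $\Omega_e$ lies in $Q_t$, and its closure touches the corresponding side in each $V_k$. By \eqref{short path}, each point of contact is joined to the corresponding disc $E_i$ by a small continuum in $\overline{\Omega_e}$. Also, $E_1$ meets $E_2$. Choose one point in each of the six triangles present at $t_0$. For $t$ close to $t_0$, these points therefore lie in different components of $Q_t\setminus\overline{\Omega_e}$. Hence $\Omega_e$ is a filling.
\end{proof}

The next lemma shows that this situation occurs densely when one side slides.

\begin{lem}\label{Lem_slide}
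Let $Q_t$ have three fixed sides, including $A$ and $B$, and parameters $(\alpha,t)$, where $t$ ranges over an open interval $I\subset(\alpha,\pi-2\alpha)$. Then, for all $t$ in a dense open subset of $I$, the quadrilateral $Q_t$ has a filling as in Proposition~\ref{Prop_fill}.
\end{lem}

\begin{proof}
Let $J\subset I$ be an open interval. Start with $(\alpha_0,\phi_0)=(\alpha,t)$. At stage $j$, stop if $\phi_j/\alpha_j$ takes an integer value on $J$. Otherwise $m_j=\lfloor\phi_j/\alpha_j\rfloor-1$ is constant on $J$. Perform $m_j$ insertions, which leave the parameters $(\alpha_j,\psi_j)$ with
\[
\psi_j=\phi_j-m_j\alpha_j\in(\alpha_j,2\alpha_j).
\]
Then exchange the two pairs of sides, and call the new parameters $(\alpha_{j+1},\phi_{j+1})$.

By Lemma~\ref{Lem_flip}, for $j\ge1$ we have $\phi_j>2\alpha_j$, and so $m_j\ge1$. Hence $\psi_j<\pi-2\alpha_j$ for $j\ge1$, and the same holds for $j=0$ by assumption. It follows that
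\begin{equation}\label{range}
\psi_j<\pi/2,\qquad\alpha_j<\pi/3.
\end{equation}
For $\phi<\pi/2$, differentiation of \eqref{flip} gives
\[
\frac{\partial\hat\alpha}{\partial\phi}=\cot\hat\alpha\cot\phi>0,\qquad
\frac{\partial\hat\phi}{\partial\phi}=-\frac{\cot\hat\alpha}{\sin\phi}<0,\qquad
\frac{\partial\hat\alpha}{\partial\alpha}<0,\qquad
\frac{\partial\hat\phi}{\partial\alpha}>0.
\]
Let a dot denote $d/dt$. By induction,
\[
(-1)^j\dot\phi_j>0,\qquad(-1)^j\dot\psi_j>0,\qquad(-1)^j\dot\alpha_j\le0.
\]
In particular, each ratio $\phi_j/\alpha_j$ is strictly monotone. After shrinking $J$, we may assume that the process does not stop at stage $0$ or $1$. Since $m_{j+1}\ge1$, the same formulas give
\[
|\dot\psi_{j+1}|\ge|\dot\phi_{j+1}|+|\dot\alpha_{j+1}|\ge\lambda_j|\dot\psi_j|,\qquad\lambda_j:=\cot\alpha_{j+1}\cot\frac{\psi_j}2.
\]

Put $x=\cos^2(\psi_j/2)\in(1/2,1)$. Since $\alpha_j>\psi_j/2$, \eqref{flip} gives $\cos^2\alpha_{j+1}>1/(4x)$. Therefore
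\[
\lambda_j^2>\frac{x}{(4x-1)(1-x)}=\frac1{5-4x-1/x}.
\]
The right-hand side increases with $x$ and equals $1$ at $x=1/2$. Thus $\lambda_j>1$ for all $j$, and $\lambda_j$ exceeds an absolute constant greater than $1$ whenever $\psi_j<4\pi/9$.

The last condition holds at one of any two consecutive stages. Indeed, if $\psi_j\ge4\pi/9$, then \eqref{flip} and \eqref{range} give $|\cos\phi_{j+1}|<\sqrt3\cot(4\pi/9)<1/2$. Hence $\phi_{j+1}<2\pi/3$, and
\[
\psi_{j+1}\le\min\{2\alpha_{j+1},\ \phi_{j+1}-\alpha_{j+1}\}\le\tfrac23\phi_{j+1}<4\pi/9.
\]

If the process never stopped, we would have $|\dot\psi_j|\to\infty$ uniformly on $J$. This is impossible, since $\psi_j$ is monotone with values in $(0,\pi/2)$. So at some stage $j\ge2$, the ratio $\phi_j/\alpha_j$ equals an integer $l\ge3$ at some $t_0\in J$. After $l-3$ further insertions, the ratio equals $3$ at $t_0$ and is less than $3$ on one side of $t_0$. Lemma~\ref{Lem_two} now gives fillings of $Q_t$ for an open interval of $t\in J$. The insertion at stage $1$ has produced a triangle bounded by three circles.
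\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_fill}]
The case $\phi=2\alpha$ is clear. Otherwise, by Lemma~\ref{Lem_flip}, we may assume that $\phi>2\alpha$. Place in $Q$ a disc tangent to $A$ and $B$ only. It cuts $Q$ into two quadrilaterals with parameters $(\alpha,t)$ and $(\alpha,\phi-t)$, where $t\in(\alpha,\phi-\alpha)$ is free. Since $\phi-\alpha<\pi-2\alpha$, Lemma~\ref{Lem_slide} applies to both. Two dense open sets intersect, so for some $t$ both quadrilaterals have fillings, say with $k_1$ and $k_2$ charges. Together with the dividing disc, we have $k=k_1+k_2+1$ charges and at least $(2k_1+2)+(2k_2+2)=2k+2$ components.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_sharp} (b): arbitrary surfaces}

We first pack $M$ so that all interstices are triangles or quadrilaterals, as in \cite{Br86}. Take a fine geodesic triangulation. Put a small disc at each vertex, and a chain of much smaller tangent discs along each edge. The interstices are then polygons.

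Consider a polygon with $l\ge5$ sides. The centres of the discs in it that touch at least two sides form a tree with $l$ ends. Choose a vertex of this tree at which every branch has at most $l/2$ ends, and insert the corresponding disc. A branch with $k$ ends gives an interstice with $k+2<l$ sides. Its non-consecutive sides are again disjoint, so it is a polygon. After finitely many such steps, only triangles and quadrilaterals remain.

Suppose that there are now $n_1$ discs, $f_3$ triangles and $f_4$ quadrilaterals. Euler's formula gives $f_3+2f_4=2n_1+4g-4$. Fill each quadrilateral using Proposition~\ref{Prop_fill}. We obtain disjoint blocks, with $n_0$ charges in total, whose closures leave at least $2n_0+4g-4$ components. At least one component is a triangle bounded by three circles. As in Subsection~\ref{Sub_special}, we can add discs to it one at a time, gaining two components with each. Lemma~\ref{Lem_blocks} and Theorem~\ref{Thm_upper} give $\NN(M,n)=2n+4g-4$ for all $n\ge n_0$. \qed

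\section{Proof of Theorem~\ref{Thm_torus}}\label{Sec_torus}

By translation, we may place the charge $c$ at $0$. Write $G=G(\cdot,0)$. The involution $z\mapsto-z$ preserves $S$ and $q$, and it commutes with $\sigma$. The three half-periods are always critical points of $G$. There is at most one further pair $\pm z_0$ of critical points \cite{LW10}. If this pair exists, it is the set of minimum points of $G$ \cite{LW17}.

Suppose that $S$ is disconnected. By \eqref{count}, \eqref{sum ZT} and Proposition~\ref{Prop_tile}, there are exactly two tiles, and each satisfies $Z_T+s(T)-2\chi(T)=1$. Assume that the involution preserves a tile $T$. It then permutes the corners of $T$ without fixed points, because a half-turn cannot preserve a corner of angle zero. It also permutes the zeros of $q$ counted by $Z_T$, and any fixed zero has even order. So $Z_T+s(T)$ is even, a contradiction.

Hence the involution exchanges the two tiles, and the interior of $S$ contains no half-period. Lemma~\ref{Lem_comparison}, applied to $w=|M|(G-\min G)$, shows that the minimum points of $G$ lie in the interior of $S$. Thus $G$ has five critical points.

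Conversely, suppose that the pair $\pm z_0$ exists. Up to an additive constant, $u$ equals $cG+\int_SG(\cdot,y)\,dA(y)$. As $c\uparrow|M|$, the area of $S$ tends to zero, so the integral tends to zero uniformly. Since $u$ attains its minimum at every point of $S$, the droplet lies in arbitrarily small neighbourhoods of $\pm z_0$. By symmetry it meets both, so it is disconnected. Theorem~\ref{Thm_upper} then gives $\NN(M,1)=2$. \qed

\appendix

\section{Proof of Lemma~\ref{Lem_flip}}\label{App}

Normalise the annulus so that its radii are $1\pm\sin\alpha$. Then $C$ and $D$ have radius $\sin\alpha$, and their centres are at distance $2\sin\phi$. The inversive distances of the pairs $A,B$ and $C,D$ are therefore
\[
\frac2{\cos^2\alpha}-1\qquad\text{and}\qquad\frac{2\sin^2\phi}{\sin^2\alpha}-1.
\]
They are M\"obius invariants. Computing them again with the pairs exchanged gives the first two formulas in \eqref{flip}. These imply $\cos^2\hat\phi=\tan^2\alpha\cot^2\phi$.

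By continuity, $\cos\hat\phi$ has constant sign in the region $\phi<\pi/2$. As $\phi\downarrow\alpha$ with $\alpha$ fixed, the neck of $Q$ between $C$ and $D$ closes. Arbitrarily many disjoint discs tangent to $C$ and $D$ then fit in $Q$, so $\hat\phi/\hat\alpha\to\infty$. On the other hand, $\sin\hat\phi/\sin\hat\alpha$ stays bounded. Hence $\hat\phi>\pi/2$ in this region. The other interstice of the same four discs on the Riemann sphere has parameters $\pi-\phi$ and $\pi-\hat\phi$, which settles the region $\phi>\pi/2$. This proves the third formula.

Finally, \eqref{flip} gives
\[
\cos\hat\phi-\cos2\hat\alpha=\frac{\sin(\phi+\alpha)\sin(\phi-2\alpha)}{\cos\alpha\,\sin^2\phi}.
\]
Since $0<\phi+\alpha<\pi$, the last assertion follows. \qed

\end{document}
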